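\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Integrating the Generalized Symmetries of the\\ Adler--Bobenko--Suris Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine on which regular solutions the generalized symmetries of the
Adler--Bobenko--Suris equations integrate to finite transformations, and we
construct these transformations. The whole list, including {\bf Q4}, is treated
at once. The flow of an order $N$ member of the hierarchy converges if and only
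if one explicit power series attached to the solution is of Gevrey order $1/N$.
The first $N$ flows are then given by Fredholm determinants. Under a growth
condition on a single row, whose exponent is optimal, they are meromorphic for
all complex values of the group parameters. No periodicity, decay or reality is
assumed.
\end{abstract}

\section{Introduction}

A Lie point symmetry is integrated by solving one ordinary differential
equation, and the result is a transformation from solutions to solutions. A
generalized symmetry of a lattice equation leads instead to an infinite coupled
system. Its flow always exists as a formal power series in the group parameter,
but this series need not converge.

The equations of Adler, Bobenko and Suris (ABS) \cite{ABS} have many such
symmetries. Those of lowest order were found in \cite{RH,TTX}, and Rasin and
Hydon \cite{RH} identified master symmetries. Xenitidis \cite{X09} used the
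latter to construct an explicit infinite hierarchy for each ABS equation, and
gave the three point symmetries of Viallet's equation {\bf Q5} \cite{Vi}, which
contains them all. The first flow is Yamilov's discrete Krichever--Novikov
(YdKN) equation \cite{LPSY}. Later, Rasin \cite{Ra} generated symmetries by
expanding the B\"acklund transformation, Mikhailov, Wang and Xenitidis
\cite{MWX} obtained a Nijenhuis recursion operator and a commuting hierarchy for
{\bf Q5}, and higher master symmetries were studied in \cite{X11}.

All these results are infinitesimal. The analytic results known to us concern
special classes of solutions. For instance, the inverse scattering transforms of
\cite{BJ,Bu} deal with perturbations of fixed backgrounds and exclude {\bf Q4}.

Here we pass from the generators to the transformations. To every regular
solution $u$ of {\bf Q5} and every $N\ge1$ we attach a number
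$\theta_N(u)\in[0,\infty]$, computed from any one row, and prove the following
(Propositions \ref{main} and \ref{growth}).
\begin{enumerate}
\item The flow of an order $N$ member of the hierarchy converges on $u$ if and
only if $\theta_N(u)<\infty$.
\item In that case the joint flow of the first $N$ symmetries is a ratio of
explicit holomorphic functions on a polydisc which is the same for all lattice
points. If $\theta_N(u)=0$, it is meromorphic on all of $\C^N$.
\item One has $\theta_N(u)=0$ when certain local quantities of one row are
$o(|n|^{1/N})$, and the exponent $1/N$ cannot be increased.
\end{enumerate}
In particular, this solves the Cauchy problem for the YdKN hierarchy with such
data, and shows that the solutions have only poles as singularities.

Several ideas come from elsewhere. The use of the Gevrey class of a formal
spectral datum to decide local solvability and to obtain meromorphic continuation
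is due to Domrin \cite{Do}, who treated partial differential equations with Lax
pairs polynomial in the spectral parameter. For the Toda lattice, Kotani, Xu and
Zhang \cite{KXZ} constructed the flow on unbounded data from Weyl functions. Our
determinants are of Segal--Wilson and Widom type \cite{SW,Wi}. The Lie algebra
behind the construction is that of the Landau--Lifshitz hierarchy in the form of
\cite{GS}, and the Lax matrix is a version of Sklyanin's \cite{Sk}; see \cite{AS}
for the place of {\bf Q4} among these elliptic systems. What makes the method work
here is a Clifford algebra which turns the elliptic factorization problem, and
all its degenerations, into one block Toeplitz problem.

Sections 2 and 3 fix the notation and the class of equations. Section 4
introduces the Lax matrices, and Section 5 gives the hierarchy in closed form and
compares it with that of \cite{X09}. The finite transformations are constructed
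in Section 6.

\section{Notation and preliminaries on symmetry transformations}

We consider equations
\begin{equation}\label{eq}
Q(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0
\end{equation}
with $Q$ affine linear in each argument, and write $Q_{,i}$ for the derivative
in the $i$-th argument. The index $m$ is dropped when we work on one row, and
$\cS$ is the shift in $n$. A solution $u:\Z^2\to\C$ is called \emph{regular} if
no $Q_{,i}$ vanishes on any quadrilateral and $u_{n+1,m}\ne u_{n-1,m}$ for all
$n,m$. The second condition only says that the three point symmetry is defined.

A function $K(u_{-k},\dots,u_k)$ defines a derivation $\partial$ by
$\partial u_{n,m}=K(u_{n-k,m},\dots,u_{n+k,m})$. It is a \emph{generalized
symmetry} if $\partial Q=0$ on solutions. Our symmetries are polynomials in the
$u_n$ and the $(u_{n+1}-u_{n-1})^{-1}$. Given commuting symmetries
$K_1,\dots,K_N$ with derivations $\partial_k$, the \emph{formal flow} of a
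regular solution is
\begin{equation}\label{flow}
U_{n,m}(t)=\exp(t_1\partial_1+\dots+t_N\partial_N)\,u_{n,m}\in\C[[t_1,\dots,t_N]].
\end{equation}
It satisfies \eqref{eq}, and it is the unique formal solution of
$\partial U/\partial t_k=K_k[U]$, $U(0)=u$. We treat symmetries in the $n$
direction; the $m$ direction is the same.

Put $s=1/N$. The \emph{Gevrey type} of a scalar or matrix Laurent series
$f=\sum f_jz^j$ is
\[
\theta_N(f)=\limsup_{j\to\infty}\bigl(\|f_j\|/j!^{\,s}\bigr)^{1/j}.
\]
Two standard facts follow from $i!\,j!\le(i+j)!$. Multiplication by a convergent
Laurent series does not increase the type. Scalar series of finite type are
closed under sums, products and division by power series with nonzero constant
term.

For $x,y\in\C^2$ let $x\wedge y=\det(x,y)$. A number $u$ is represented by the
vector $\hat u=(u,1)^T$, so $\hat u\wedge\hat v=u-v$; we omit the hat when no
confusion can arise. On $\g=\mathfrak{sl}_2(\C)$ we use the form
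$\la a,b\ra=\frac12\tr ab$ and an orthonormal basis $\sigma_1,\sigma_2,\sigma_3$,
whose members anticommute and square to $\sigma_0=1$. Define $\xi(x,y)\in\g$ by
\[
\xi(x,y)w=(w\wedge y)\,x+(w\wedge x)\,y,\qquad\text{so that}\qquad
\la a,\xi(x,y)\ra=ax\wedge y\quad(a\in\g).
\]
The matrix $J(x,y)=\xi(x,y)/(x\wedge y)$ has eigenvalue $1$ on $x$ and $-1$ on
$y$. If a vector evolves by $\dot x=ax$ with $a\in\g$, the ratio $u$ of its
components evolves by $\dot u=a\hat u\wedge\hat u$. Finally, $\adj$ denotes the
adjugate of an operator on $\g$.

\section{The class of equations}

Equation {\bf Q5} is \eqref{eq} with the general affine linear $Q$ such that
\begin{equation}\label{klein}
Q(x,y,v,w)=Q(y,x,w,v)=Q(v,w,x,y).
\end{equation}
These polynomials form a space of dimension seven, which contains
{\bf H1}--{\bf H3} and {\bf Q1}--{\bf Q4} \cite{Vi,X09}. For a number $c$ and a
symmetric operator $D$ on $\g$, put
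\begin{equation}\label{Q}
Q(x,y,v,w)=c\,(x\wedge v)(y\wedge w)+\la\xi(x,v),D\,\xi(y,w)\ra .
\end{equation}
This satisfies \eqref{klein}. Its two terms are antisymmetric and symmetric in
$x,v$, so $Q$ determines $c$ and $D$. By dimension, \eqref{Q} is the general
{\bf Q5}. Equivalently, $Q=\Lambda^{c,D}(T_{xy})v\wedge w$, where
\[
T_{xy}v=(x\wedge v)\,y,\qquad
\Lambda^{c,D}(T)=cT-\sum_{i=1}^3\sigma_i\,T\,(D\sigma_i).
\]
If $D\sigma_i=D_i\sigma_i$, then $\Lambda^{c,D}(\sigma_a)=\ell_a\sigma_a$ with
\begin{equation}\label{ell}
\ell_0=c-D_1-D_2-D_3,\qquad \ell_i=c+D_1+D_2+D_3-2D_i .
\end{equation}

Let $h_{ij}=QQ_{,ij}-Q_{,i}Q_{,j}$. Then $h_{12}=h_{34}=h$ is the polynomial of
the horizontal edges and $h_{14}=h_{23}=G$ that of the diagonals. Neither
vanishes on the corresponding pairs of values of a regular solution. We show in
Appendix A that
\begin{equation}\label{hG}
\begin{gathered}
h(x,y)=\det\Lambda^{c,D}(T_{xy})=\la\xi(x,x),A\,\xi(y,y)\ra,\qquad A=cD-\adj D,\\
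G(x,y)=-\la\xi(x,x),\Gamma\,\xi(y,y)\ra,\qquad \Gamma=cD+\adj D .
\end{gathered}
\end{equation}
Thus $A$ and $\Gamma$ commute and $\Gamma^2-A^2=4c\det D$ is a scalar. With
$J_n=J(u_{n+1},u_{n-1})$, the three point symmetry of \cite{X09} reads
\begin{equation}\label{K1}
K_1=\frac{h(u_0,u_1)}{u_1-u_{-1}}-\frac12\,\partial_{u_1}h(u_0,u_1)
=\la\xi(u_0,u_0),AJ_0\ra .
\end{equation}
We assume throughout that $h\not\equiv0$.

The coefficients will be called \emph{generic} if $D$ is diagonal in some
orthonormal basis, $c\det D\,\det A\,\det\Gamma\ne0$, and the eigenvalues of
$A^2$ are distinct. Generic coefficients are dense. They occur only inside
proofs, and our final results hold without this restriction.

\section{Lax matrices and the formal resolvent}

Let $z$ be a spectral parameter and
\[
\mu=z^{-2},\qquad W=z^{-1}(1+z^2A^2)^{1/2},\qquad W^2=\mu+A^2 .
\]
The series $W$ converges for small $z\ne0$ and is odd in $z$. Hence the eight
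matrices
\[
(e_1,\dots,e_8)=(1,\ \det W,\ W\sigma_i,\ (\adj W)\sigma_i)
\]
form a basis of $M_2(\C((z)))$ over $\C((z^2))$. Let $\cA$ be their span over
$\C[\mu]$. Let $\pi$ be the projection onto $\cA$ which deletes the positive
powers of $z$ from all eight coordinates. The leading powers of $W$, $\adj W$ and
$\det W$ are $z^{-1}$, $z^{-2}$ and $z^{-3}$, and therefore
\begin{equation}\label{pi}
\ker\pi\cap\g((z))=\g[[z]],\qquad \pi\,M_2(\C[[z]])=\C\cdot1 .
\end{equation}

For $a\in\g$ we have $(Wa)^2=\la a,(\mu+A^2)a\ra$. Up to constants, the $e_i$ are
the antisymmetrized products of the $W\sigma_i$. So $\cA$ is an algebra, namely
the Clifford algebra of this quadratic form over $\C[\mu]$. Let $P$ be $A$ or
$\Gamma$, and let $\mu_P=P^2-A^2$, a scalar. By the universal property, the
substitution $W\mapsto P$, $\mu\mapsto\mu_P$ is a homomorphism
$\cA\to M_2(\C)$, which we write as $B\mapsto B(P)$.

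Define the Lax matrices
\[
L_P(x,y)=\frac z2\,\Lambda^{c_P,D_P}(T_{xy}),\qquad D_P=W+P,\qquad
c_P=\frac{\det D_P}{\mu-\mu_P}.
\]
They are bilinear in $x,y$ and holomorphic at $z=0$. Since
$\la\xi(x,v),\xi(y,w)\ra=2(x\wedge w)(y\wedge v)-(x\wedge v)(y\wedge w)$, and
since $\adj D_P=c_P(W-P)$, we find from \eqref{Q} and \eqref{hG}
\begin{equation}\label{L0}
L_P(x,y)\big|_{z=0}\,v=(y\wedge v)\,x,\qquad
\det L_P(x,y)=\tfrac12z^2c_P\,\la\xi(x,x),P\xi(y,y)\ra .
\end{equation}

\begin{proposition}\label{key}
Let the coefficients be generic and let $B,B'\in\cA$ be traceless. If
$B'L_P(x,y)-L_P(x,y)B$ has no pole at $z=0$, then it equals
\[
L_P(B(P)x,y)+L_P(x,B'(P)y).
\]
\end{proposition}

\begin{proof}
All operators on $\g$ are diagonal here. The equations
$W_i^2-A_i^2=W_j^2-A_j^2$ define a smooth curve $E\subset\C^3$ of genus one, with
four points at infinity. The series $W(z)$ parametrizes a neighbourhood of one of
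them. Let $\iota_i$ change the signs of the two coordinates other than $W_i$.
These involutions act transitively on the points at infinity. Elements of $\cA$
are polynomial functions on $E$ with $B\circ\iota_i=\sigma_iB\sigma_i$.

In this proof write $c=c_P$, $D_i=W_i+P_i$ and $\Lambda=\Lambda^{c_P,D_P}$. The
function $\mu-\mu_P=W_i^2-P_i^2$ has eight simple zeros
$(\pm P_1,\pm P_2,\pm P_3)$. So the only finite pole of $c$ is a simple one at
$P$, and $c$ and all $D_i$ vanish at $-P$. Under $\iota_1$,
\[
(c,D_1,D_2,D_3)\mapsto\frac{D_1}{c}\,(D_1,c,-D_3,-D_2).
\]
By \eqref{ell} this gives
$\Lambda(T)\circ\iota_i=-(D_i/c)\,\sigma_i\Lambda(T)\sigma_i$ for $i=1$, and
likewise for $i=2,3$.

Put $T=T_{xy}$. Since $T_{ax,y}=-Ta$ for $a\in\g$, we must show that
\[
X=B'\Lambda(T)-\Lambda(T)B-\Lambda\bigl(B'(P)T-TB(P)\bigr)
\]
is zero. It also obeys $X\circ\iota_i=-(D_i/c)\sigma_iX\sigma_i$. By hypothesis
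$X$ has at most a simple pole at one point at infinity, hence at all four. It has
no finite pole, because the coefficient of $c$ in $X$ vanishes at $P$. By
Riemann--Roch its entries are affine linear functions of $W_1,W_2,W_3$. Now $X$
vanishes at $-P$, where $\Lambda=0$. It vanishes at each $\iota_iP$, because
$D_i/c$ vanishes at $P$. These four points are affinely independent, so $X=0$.
\end{proof}

Fix a row. For the next construction $\hat u_n$ may be any nonzero multiple of
$(u_n,1)^T$. Put $\Delta_n=\hat u_{n+1}\wedge\hat u_{n-1}$ and
$L_n=L_A(\hat u_n,\hat u_{n+1})$, and define bilinear forms $p_n=O(z)$ by
\begin{equation}\label{p}
L_nv\wedge w=(\hat u_n\wedge w)(\hat u_{n+1}\wedge v)+\Delta_n\Delta_{n+1}\,p_n(v,w).
\end{equation}
Following \cite{Ra}, we look for two formal solutions
\[
v_n^+=\hat u_{n+1}+y_n\hat u_{n-1},\qquad v_n^-=\hat u_{n-1}+y'_n\hat u_{n+1},
\qquad y_n,y_n'=O(z),
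\]
of $L_nv_n\wedge v_{n+1}=0$. This equation becomes
\begin{equation}\label{ric}
y_n=p_n(v_n^+,v_{n+1}^+),\qquad y'_{n+1}=p_n(v_n^-,v_{n+1}^-),
\end{equation}
which determines $y_n$ and $y'_n$ order by order. The \emph{formal resolvent} is
$M_n=J(v_n^+,v_n^-)\in\g[[z]]$. It does not depend on the scaling of the
$\hat u_n$. In the basis $\hat u_{n+1},\hat u_{n-1}$ it is
\begin{equation}\label{M}
M_n=\frac1{1-y_ny'_n}\begin{pmatrix}1+y_ny_n'&-2y_n'\\2y_n&-1-y_ny'_n\end{pmatrix}.
\end{equation}
Its coefficient of $z^j$ involves only $u_{n-j-1},\dots,u_{n+j+1}$, and
\begin{equation}\label{ML}
M_n^2=1,\qquad M_n|_{z=0}=J_n,\qquad M_{n+1}L_n=L_nM_n .
\end{equation}

\section{The hierarchy of generalized symmetries in closed form}

We return to $\hat u=(u,1)^T$. At each lattice point define
\[
B_k=\pi(z^{-k}M),\qquad C_k=z^{-k}M-B_k\in\g[[z]],\qquad
K_k=B_k(A)\hat u\wedge\hat u .
\]
Since $\mu_A=0$, only the constant terms of the coordinates of $B_k$ contribute
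to $B_k(A)$. This gives the generating function
\begin{equation}\label{gen}
\sum_{k\ge1}K_kz^k=\bigl\la\xi(u,u),\,\bigl(AW^{-1}+\adj(AW^{-1})\bigr)M\bigr\ra ,
\end{equation}
whose first coefficient is \eqref{K1}.

\begin{proposition}\label{hier}
For all values of the coefficients, the $K_k$ are commuting generalized
symmetries of {\bf Q5}, and
\begin{equation}\label{zc}
\partial_kM=[B_k,M],\qquad \partial_kB_l-\partial_lB_k=[B_k,B_l].
\end{equation}
Moreover, on regular solutions,
\begin{equation}\label{vert}
M_{n+1,m}\,L_\Gamma(u_{n,m},u_{n+1,m+1})=L_\Gamma(u_{n,m},u_{n+1,m+1})\,M_{n,m+1}.
\end{equation}
\end{proposition}

\begin{proof}
Order by order in $z$, every assertion is a polynomial relation among the
coefficients of $Q$, finitely many values of $u$, and inverses of differences
$u_{n+1,m}-u_{n-1,m}$. As $Q_{,4}\ne0$, a regular solution on a finite rectangle
persists when the coefficients and the values on the left and lower sides are
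perturbed. We may therefore take both the coefficients and the solution generic.

\emph{Step 1: the Lax equation.} Let $L=L_n$, and let $B,C$ and $B',C'$ be
$B_k,C_k$ at $n$ and $n+1$. By \eqref{ML}, $B'L-LB=LC-C'L$ has no pole, so
Proposition \ref{key} gives
\begin{equation}\label{lax}
B'L-LB=L_A(B(A)\hat u_n,\hat u_{n+1})+L_A(\hat u_n,B'(A)\hat u_{n+1}).
\end{equation}
Since $\partial_k\hat u-B_k(A)\hat u$ is a multiple of $\hat u$, this says that
$\partial_kL=B'L-LB+\lambda L$ for a scalar $\lambda$.

\emph{Step 2: proof of \eqref{zc}.} By Step 1 and \eqref{ML}, the series
$X_n=\partial_kM_n-[B_k,M_n]$ satisfy $X_{n+1}L_n=L_nX_n$ and
$\la X_n,M_n\ra=0$. They are shifts of one series. If it is nonzero, let $x_n$ be
the lowest coefficient of $X_n$. By \eqref{L0}, $\hat u_n$ is an eigenvector of
$x_{n+1}$ and $\hat u_{n+1}$ is an eigenvector of $x_n$. So $x_n$ is a multiple of
$J_n$. It is also orthogonal to $J_n$, hence zero, a contradiction. This proves
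the first equation. With $[B_k+C_k,B_l+C_l]=0$ it gives
\[
\partial_kB_l-\partial_lB_k=\pi\bigl([B_k,B_l+C_l]+[B_k+C_k,B_l]\bigr)
=\pi\bigl([B_k,B_l]-[C_k,C_l]\bigr)=[B_k,B_l].
\]
Evaluating at $A$ shows that the derivations $\hat u\mapsto B_k(A)\hat u$
commute. Hence the $\partial_k$ commute.

\emph{Step 3: a criterion.} We claim that $K_k$ is a symmetry provided that
\begin{equation}\label{star}
K_k\big|_{(n,m+1)}=B_k\big|_{(n,m)}(\Gamma)\,\hat u_{n,m+1}\wedge\hat u_{n,m+1}.
\end{equation}
Indeed, after division by $z$, \eqref{lax} is an identity between rational
functions on $E$. At the point $W=\Gamma$ we have $D_A=2cD$ and $c_A=2c^2$, so
$\Lambda^{c_A,D_A}=2c\,\Lambda^{c,D}$. Thus, for the four vertices $x,y,v,w$ of a
quadrilateral,
\[
Q(B(A)x,y,v,w)+Q(x,B'(A)y,v,w)+Q(x,y,B(\Gamma)v,w)+Q(x,y,v,B'(\Gamma)w)=0 .
\]
On $Q=0$, and given \eqref{star}, this is the equation $\partial_kQ=0$.

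\emph{Step 4: \eqref{star} for $k=1$.} Fix $x=u_{n,m}$ and $v=u_{n,m+1}$. The
equation $Q(x,y,v,w)=0$ defines a M\"obius map $y\mapsto w$. By \eqref{klein} it
sends $u_{n\pm1,m}$ to $u_{n\pm1,m+1}$, so it conjugates $J_{n,m}$ into
$J_{n,m+1}$. Its derivative is $-Q_{,2}/Q_{,4}=-h(v,w)/G(y,v)$, so by \eqref{hG}
it conjugates $\Gamma\xi(v,v)$ into $A\xi(v,v)$. Therefore
$\la\Gamma\xi(v,v),J_{n,m}\ra=\la A\xi(v,v),J_{n,m+1}\ra$. As $B_1=WJ$, this is
\eqref{star}, and $K_1$ is a symmetry. By \eqref{klein}, the same formula holds
with the two rows interchanged.

\emph{Step 5: proof of \eqref{vert}.} Now let $x=\hat u_{n,m}$,
$y=\hat u_{n+1,m+1}$ and $L=L_\Gamma(x,y)$. Unprimed matrices are taken at
$(n,m+1)$ and primed ones at $(n+1,m)$. Since $J'x=-x$ and $Jy=y$, \eqref{L0}
shows that $J'L=LJ$ at $z=0$. So $B_1'L-LB_1$ has no pole. Proposition \ref{key}
and Step 4 give $\partial_1L=B_1'L-LB_1+\lambda L$, with $\lambda$ independent of
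$z$. Hence $X=M'L-LM$ satisfies
\[
\partial_1X=B_1'X-XB_1+\lambda X,\qquad M'X+XM=0 .
\]
A lowest coefficient $X_*$ of $X$ would satisfy both $J'X_*=X_*J$ and
$J'X_*=-X_*J$. So $X=0$.

\emph{Step 6: \eqref{star} for all $k$.} Keep the notation of Step 5. Now
$B_k'L-LB_k=LC_k-C_k'L$ has no pole. Use Proposition \ref{key}, put $z=0$ and
apply both sides to $y$. By \eqref{L0} the result is
\[
B'_k(\Gamma)y\wedge y=y\wedge C_k|_{z=0}\,y .
\]
The same calculation with $L_A(\hat u_{n,m+1},y)$ in place of $L$ shows that the
right side equals $K_k$ at $(n+1,m+1)$. This is \eqref{star}.
\end{proof}

For an ABS equation with lattice parameter $\alpha$ in the $n$ direction, the
hierarchy of \cite{X09} is
\[
R^{[k]}=\mathcal R^kR^{[0]},\qquad
\mathcal R=\sum_\ell\ell\,(\cS^\ell R^{[0]})\,\partial_{u_\ell}-r(\alpha)\,\partial_\alpha ,
\]
where $R^{[0]}$ is a nonzero constant multiple of $K_1$ and $r$ depends on the
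equation. From \cite{RH,X09} we use only that $R^{[1]}$ commutes with $R^{[0]}$.

\begin{proposition}\label{span}
The symmetry $K_k$ has order exactly $k$. For an ABS equation, $K_1,\dots,K_N$
and $R^{[0]},\dots,R^{[N-1]}$ span the same space.
\end{proposition}

\begin{proof}
Put $\phi=\partial K_1/\partial u_1=-h(u_0,u_{-1})/(u_1-u_{-1})^2$ and
$\phi_k=\prod_{j=0}^{k-1}\cS^j\phi$. Let $\mathcal C_k$ be the space of rational
functions $f(u_{-k},\dots,u_k)$ which commute with $K_1$ and change sign under
$u_j\mapsto u_{-j}$. Differentiating the commutation relation with respect to
$u_{k+1}$ shows that $\phi_k^{-1}\partial f/\partial u_k$ is shift invariant,
hence constant. If the constant is zero, then $f\in\mathcal C_{k-1}$. Since
$\mathcal C_0=0$, we get $\dim\mathcal C_N\le N$.

The reflection interchanges $v^+$ and $v^-$, so $K_k\in\mathcal C_k$. Regard
$v_0^\pm$ as scalar series, by taking the ratio of components. By \eqref{zc},
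\[
z\,\partial_1v_0^+=-2(v_0^+-u_1)(v_0^+-u_{-1})/(u_1-u_{-1})+O(z^2),
\]
where the last term is a quadratic polynomial in $v_0^+$ with coefficients
depending on $u_{\pm1}$. By induction, the coefficient of $z^j$ in $v_0^+$ is
$(-\frac12)^j\partial_1^ju_1$ plus terms free of $u_{j+1}$. Then \eqref{gen}
gives $\partial K_k/\partial u_k=(-\frac12)^{k-1}\phi_k\ne0$. So $K_1,\dots,K_N$
is a basis of $\mathcal C_N$, and the elements of these spaces commute with each
other.

The operator $\mathcal R$ commutes with the reflection, so $R^{[k]}$ changes sign
under it. By induction $R^{[k]}$ has order exactly $k+1$. It remains to see that
it commutes with $R^{[0]}$. Let ${\bf v}_k$ be its derivation, and let ${\bf V}$
be the derivation with ${\bf V}u_n=n\,\cS^nR^{[0]}$ and ${\bf V}\alpha=-r$. If
$[{\bf v}_0,{\bf v}_k]=0$, then $[{\bf V},{\bf v}_k]={\bf v}_{k+1}$. Suppose that
${\bf v}_1,\dots,{\bf v}_k$ commute with ${\bf v}_0$, where $k\ge1$. They then
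come from $\mathcal C_{k+1}$, and the Jacobi identity gives
$[{\bf v}_0,{\bf v}_{k+1}]=-[{\bf v}_1,{\bf v}_k]=0$.
\end{proof}

\section{Finite symmetry transformations}

Let $u$ be a regular solution. By \eqref{L0} and \eqref{hG}, the Lax matrices in
\eqref{ML} and \eqref{vert} are invertible over the convergent Laurent series.
Hence
\[
\theta_N(u):=\theta_N(M_{n,m})
\]
does not depend on the lattice point.

Fix a point, let $M$ be the resolvent of $u$ there, and put
\[
\eta=\sum_{k=1}^Nt_kz^{-k},\qquad g=e^{-\eta M}=\cosh\eta-M\sinh\eta .
\]
In the basis $e_1,\dots,e_8$, right multiplication by $g^{\pm1}$ acts on
coordinate columns by a matrix $\sum_jg_j^\pm(t)z^j$. Here $j$ is even and the
$g_j^\pm$ are $8\times8$ matrices of power series in $t$. We identify
$Y=\sum_pY_pz^{-p}\in\cA$ with the sequence of its coordinate columns
$Y_p\in\C^8$, $p=0,2,4,\dots$. Define the block matrix $H$ and the column $b$ by
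\begin{equation}\label{H}
H_{pq}=\sum_{j>0}g^-_{-p-j}\,g^+_{j+q},\qquad b_p=g^-_{-p}\,e_1 .
\end{equation}
Let $l_1(Y),l_2(Y)$ be the two components of $Y(A)\hat u$. They are linear in
$Y_0$ and do not involve the other $Y_p$. Finally, set
\[
\tau=\det(1-H),\qquad \tau_i=\det(1-H-b\otimes l_i),\quad i=1,2 .
\]

\begin{proposition}\label{main}
Let $u$ be a regular solution of {\bf Q5}, in particular of any ABS equation, and
let $N\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\theta_N(u)<\infty$.
\item[(ii)] At every lattice point, the formal flow \eqref{flow} of
$K_1,\dots,K_N$ converges near $t=0$.
\item[(iii)] For some $K=\sum_{k\le N}c_kK_k$ with $c_N\ne0$, the formal flow of
$K$ has positive radius of convergence at every point of some row.
\end{enumerate}
If they hold, then at every lattice point $\tau,\tau_1,\tau_2$ are holomorphic on
\[
\Omega=\bigl\{t\in\C^N:\ |t_k|<(64\,e^N\theta_N(u))^{-k},\ k=1,\dots,N\bigr\},
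\]
which is $\C^N$ when $\theta_N(u)=0$, and
\begin{equation}\label{U}
U_{n,m}(t)=\frac{\tau-\tau_1}{\tau-\tau_2}.
\end{equation}
These meromorphic functions satisfy \eqref{eq} and
$\partial U/\partial t_k=K_k[U]$ on $\Omega$. For $t'\in\Omega$ outside a
countable union of proper analytic subsets, $U(t')$ is again a regular solution,
and its flow is $U(t'+t)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear equation for the formal flow.} Write $M(t)$ and $B_k(t)$
for the matrices evaluated on $U(t)$, and $\partial_k$ for
$\partial/\partial t_k$. By \eqref{zc}, the system $\partial_kF=B_k(t)F$,
$F(0)=1$, has a unique solution $F\in\cA[[t]]$. The ratio of the components of
$F(A)\hat u$ obeys the same Riccati equations as $U$ and has the same initial
value. So it equals $U$.

Both $M(t)F$ and $FM$ solve the linear system and equal $M$ at $t=0$, so they
coincide. It follows that $\partial_k(Fg)=-C_k(t)Fg$, and therefore $Fg$ contains
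no negative powers of $z$. By \eqref{pi}, $\pi(Fg)$ is a scalar series in $t$
with constant term $1$. Divide $F$ by this scalar and call the result $Y$. Then
$\pi(Yg)=1$, and
\[
Y=\pi(Yg\,g^{-1})=\pi(g^{-1})+\pi\bigl(((1-\pi)(Yg))\,g^{-1}\bigr).
\]
In coordinates this reads
\begin{equation}\label{lin}
(1-H)Y=b,\qquad U=l_1(Y)/l_2(Y).
\end{equation}
The coefficient of $z^{-p}$ in $e^{\pm\eta}$ is a polynomial of weight $p$, where
$t_k$ has weight $k$. Hence each Taylor coefficient of $H$ or $b$ has only
finitely many nonzero rows. Also $H(0)=0$. So \eqref{lin} determines the Taylor
coefficients of $Y$ by a finite recursion.

\emph{Step 2: estimates.} Assume (i). Take $\varepsilon>\theta_N(u)$, put
$r=1/(64\varepsilon)$ and $\rho=e^{-N}r$, and let $|t_k|<\rho^k$. Below, $C$
denotes constants independent of $t$ and of the indices. Cauchy's estimate on the
circle $|z|=\rho\,p^{-s}$, where $|\eta|\le Np$, bounds the coefficient of
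$z^{-p}$ in $e^{\pm\eta}$ by $r^p/p!^s$.

Each coordinate of a matrix is the even part of a linear combination of its
entries, with convergent Laurent coefficients. So each entry of
$\sum g_j^\pm z^j$ is the even part of a finite sum of terms $\beta e^{\pm\eta}$,
where $\beta$ is a Laurent series of type less than $\varepsilon$. Suppose first
that $\beta$ is a power series, and use $i!\,j!\le(i+j)!\le2^{i+j}i!\,j!$. For
$j\ge0$, the coefficients of $z^j$ and $z^{-j}$ in $\beta e^{\pm\eta}$ are bounded
respectively by
\[
C\sum_{p\ge0}\varepsilon^{j+p}(j+p)!^s\frac{r^p}{p!^s}\le C(2\varepsilon)^jj!^s,
\qquad
C\sum_{i\ge0}\varepsilon^ii!^s\frac{r^{i+j}}{(i+j)!^s}\le C\frac{r^j}{j!^s}.
\]
A pole of $\beta$ shifts $j$ by a fixed amount, which costs a factor polynomial
in $j$. So the $g_j^\pm$ are holomorphic on the polydisc, and
\[
\|g_j^\pm\|\le C(4\varepsilon)^jj!^s,\qquad \|g_{-j}^\pm\|\le C(2r)^j/j!^s
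\qquad(j\ge0).
\]
Inserting this into \eqref{H} gives
\[
\|H_{pq}\|\le C\,\frac{(2r)^p}{p!^s}\,(8\varepsilon)^qq!^s\sum_{j>0}(16\varepsilon r)^j .
\]
With the weights $d_p=(4r)^p/p!^s$ and $64\varepsilon r=1$, we obtain
\begin{equation}\label{tc}
\|H_{pq}\|\,d_q/d_p\le C\,2^{-p-q},\qquad \|b_p\|/d_p\le C\,2^{-p}.
\end{equation}

\emph{Step 3: (i) implies (ii) and \eqref{U}.} Consider the Hilbert space with
norm $(\sum\|Y_p\|^2/d_p^2)^{1/2}$. By \eqref{tc}, $b(t)$ is a holomorphic vector
and $H(t)$ is a holomorphic family of trace class operators in this space. So
$\tau,\tau_1,\tau_2$ are holomorphic on the polydisc. They are limits of
determinants of finite truncations, hence independent of $\varepsilon$. As
$\varepsilon$ decreases to $\theta_N(u)$, the polydiscs exhaust $\Omega$.

Near $t=0$ the vector $(1-H)^{-1}b$ is holomorphic. Its Taylor coefficients obey
the recursion of Step 1, so its Taylor series is $Y$. The formula for a rank one
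perturbation gives $\tau_i=\tau\,(1-l_i(Y))$. Since $\tau-\tau_2=1$ at $t=0$,
this proves (ii) and \eqref{U}.

The equations for $U$ hold near $t=0$, and hence on $\Omega$. Each regularity
condition holds at $t=0$, so it fails, or a denominator in \eqref{U} vanishes,
only within a proper analytic subset. For $t'$ outside all these subsets,
$U(t'+t)$ is holomorphic near $t=0$ at each lattice point and solves the flow
equations. By uniqueness, its Taylor series is the formal flow of $U(t')$.

\emph{Step 4: (iii) implies (i).} Clearly (ii) implies (iii), so this step
completes the proof. Let $t$ now be the single parameter of the flow of $K$, and
let $B=\sum c_kB_k$ at the point $n=0$ of the given row. Only finitely many $U_n$
enter $B$, so $z^NB=c_NJ_0+O(z)$ is holomorphic near $(t,z)=(0,0)$. By \eqref{zc},
the scalar series $v=v_0^\pm$ satisfy $\partial_tv=B\hat v\wedge\hat v$. Put
$w=v-U_{\pm1}=\sum_{j\ge1}w_j(t)z^j$. Then
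$J_0\hat v\wedge\hat v=\mp2w-2w^2/(U_1-U_{-1})$, and the equation takes the form
\begin{equation}\label{sp}
w=zf_0+zf_1w+f_2w^2+\lambda z^N\partial_tw .
\end{equation}
Here $\lambda$ is a constant and, after rescaling $t$, the $f_i(t,z)$ are
holomorphic and bounded for $|t|<1$, $|z|<z_0$. Recursively, all $w_j$ are
holomorphic for $|t|<1$.

We use the Nagumo norms $\|f\|_x=\sup_{|t|<1}(1-|t|)^x|f(t)|$, $x\ge0$, as in
\cite{CRSS}. They decrease with $x$ and satisfy
$\|f\tilde f\|_{x+y}\le\|f\|_x\|\tilde f\|_y$. Cauchy's estimate on a circle of
radius $(1-|t|)/(x+1)$ gives $\|\partial_tf\|_{x+1}\le e(x+1)\|f\|_x$. Put
$\omega_j=\|w_j\|_{js}/j!^s$. For $j>N$,
\[
\frac{\|\partial_tw_{j-N}\|_{js}}{j!^s}
\le e\,js\Bigl(\frac{(j-N)!}{j!}\Bigr)^{s}\omega_{j-N}
\le\frac{e\,js}{j-N+1}\,\omega_{j-N}\le e\,\omega_{j-N}.
\]
By \eqref{sp} and $i!\,j!\le(i+j)!$, the series $\sum\omega_jz^j$ is therefore
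majorized by the solution $\omega=O(z)$ of
\[
\omega=C(1-z/z_0)^{-1}(z+z\omega+\omega^2)+Cz^N\omega ,
\]
which converges by the implicit function theorem. Thus $|w_j(0)|\le C^jj!^s$. So
$v_0^+$ and $v_0^-$ have finite type at $t=0$, and so does
$M=\xi(v_0^+,v_0^-)/(v_0^+-v_0^-)$.
\end{proof}

By Proposition \ref{span}, one may take $K=R^{[N-1]}$ in (iii), and \eqref{U}
gives the joint flow of $R^{[0]},\dots,R^{[N-1]}$ after a linear change of the
parameters.

It remains to read off $\theta_N(u)$ from the values of $u$. Choose a row and any
scaling of the vectors $\hat u_n$. Write the form in \eqref{p} as
$p_n=\sum_{j\ge1}p_{n,j}z^j$, and let
\[
\kappa_n=\sup\bigl\{|p_{n,j}(v,w)|^{1/j}:\ j\ge1,\
v\in\{\hat u_{n-1},\hat u_{n+1}\},\ w\in\{\hat u_n,\hat u_{n+2}\}\bigr\}.
\]
This number is finite and depends on four consecutive values only.

\begin{proposition}\label{growth}
For every regular solution,
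\[
\theta_N(u)\le6\,e^{1/N}\limsup_{|n|\to\infty}\ \kappa_n\,|n|^{-1/N}.
\]
Hence the first $N$ flows converge if $\kappa_n=O(|n|^{1/N})$, and they are
meromorphic on $\C^N$ if $\kappa_n=o(|n|^{1/N})$. If $\kappa_n$ is bounded, the
latter holds for every $N$.
\end{proposition}

\begin{proof}
Fix $j$ and take $\kappa>\max_{|n|\le j}\kappa_n$. Up to order $z^j$, the series
$y_0$ and $y_0'$ involve only the $p_n$ with $|n|\le j$. By \eqref{ric} they are
majorized to that order by the solution $y=O(z)$ of
\[
y=\frac{\kappa z}{1-\kappa z}\,(1+y)^2 .
\]
At $\kappa z=1/6$ this solution converges to $(3-\sqrt5)/2<1/2$. So the
coefficient of $z^j$ in \eqref{M} is at most $C(6\kappa)^j$, with an absolute
constant $C$. Now use $j!^{1/j}\sim j/e$.
\end{proof}

\begin{remark}
Take unit vectors $\hat u_n$. Then $|\Delta_n|=\delta_n\le1$ is the chordal
distance between $u_{n+1}$ and $u_{n-1}$. Since $L_A$ is holomorphic at $z=0$, we
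have $\kappa_n\le C/(\delta_n\delta_{n+1})$. So for every ABS equation,
\emph{if $\inf_n\delta_n>0$ on one row, then the joint flow of any finite number
of symmetries of the hierarchy is globally meromorphic on the whole lattice}. For
the first $N$ flows it suffices that $1/\delta_n=o(|n|^{1/(2N)})$.

Other scalings cover unbounded backgrounds. For {\bf H1} and {\bf Q1} the
operator $A$ is translation invariant, so with $\hat u=(u,1)^T$ the numbers
$\kappa_n$ depend only on differences. They are bounded whenever
$|u_{n+1}-u_n|$ is bounded above and $|u_{n+1}-u_{n-1}|$ is bounded away from
zero.
\end{remark}

\begin{remark}
The exponent in Proposition \ref{growth} is optimal for every $N$. Consider
{\bf H1}, that is $Q=(x-w)(y-v)+\nu$ with $\nu=\beta-\alpha\ne0$. Here $h=\nu$,
$A^2=0$, $W=z^{-1}$, and $L_Av\wedge w=(x-w)(y-v)+z\nu/2$. With
$a_n=\nu/(\Delta_n\Delta_{n+1})$ we get $\kappa_n=|a_n|/2$ and
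\[
y_n=\tfrac12za_n(1+y_n)(1+y_{n+1}),\qquad
y'_{n+1}=\tfrac12za_n(1+y'_n)(1+y'_{n+1}).
\]
Any sequence of nonzero numbers $a_n$ comes from a row. That row extends to a
regular solution: each further row is obtained from one of its values by
invertible M\"obius maps, and only countably many choices lead to infinity.

Take $a_n=(1+|n|)^\gamma$. All coefficients of $y_n$ and $y_n'$ are positive, and
the coefficient of $z^j$ in $y_0$ is at least
$2^{-j}a_0\cdots a_{j-1}=2^{-j}j!^\gamma$. By \eqref{M}, $\theta_N(u)=\infty$ for
$\gamma>1/N$. So on this solution the flow of every order $N$ member of the
hierarchy diverges at some point of every row.

For $N=1$, the condition $o(|n|)$ for global meromorphy cannot be relaxed to
$O(|n|)$. Take a row with $u_nu_{n+1}=\nu(n+\frac12)$. Then $\Delta_n=\nu/u_n$ and
$a_n=n+\frac12$. The flow of $K_1=\nu/\Delta_n$ is $U_n=\sqrt{1+2t}\;u_n$, which
has a branch point.
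\end{remark}

\section{Conclusions and perspectives}

The hierarchies of the ABS equations, and of {\bf Q5} for all values of its
coefficients, have been integrated. One invariant of a regular solution decides
whether the flow of a given order converges. When it does, the finite
transformation is given by the linear equation \eqref{lin}, equivalently by the
determinants in \eqref{U}.

Some questions remain open. The constant $64e^N$ in the size of $\Omega$ is not
meant to be optimal, and we have not shown that $\theta_N(u)=0$ is necessary for
global meromorphy. The two lattice directions were treated separately, and it
would be natural to combine their flows in one determinant. It would also be
useful to find reality conditions on $u$ which keep $U(t)$ regular for all real
$t$.

\appendix
\section{The edge and diagonal polynomials}

We prove \eqref{hG}. By continuity we may take $D$ diagonal. If $Q=Lv\wedge w$,
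then $h_{34}=\det L$, which gives the first equality. Write
$T_{xy}=\sum_aT_a\sigma_a$. Then $T_0=\frac12\,x\wedge y$ and
$T_i=-\frac12\,\sigma_ix\wedge y$. Since $\det T_{xy}=0$, we have
$T_0^2=\sum_iT_i^2$. By \eqref{ell},
\[
\ell_0^2-\ell_1^2=4(D_1-c)(D_2+D_3)=-4(A_2+A_3),
\]
and cyclically, where $A_1=cD_1-D_2D_3$. Therefore
\[
h=\sum_i(\ell_0^2-\ell_i^2)T_i^2=4\sum_i(A_i-\tr A)T_i^2=4\sum_iA_i(T_i^2-T_0^2).
\]
The quadratic form $\sigma_ix\wedge x$ has determinant $-1$, so
\[
(\sigma_ix\wedge x)(\sigma_iy\wedge y)=(\sigma_ix\wedge y)^2-(x\wedge y)^2=4(T_i^2-T_0^2).
\]
This gives $h=\la\xi(x,x),A\xi(y,y)\ra$. Interchanging $y$ and $w$ in \eqref{Q}
replaces $c$ by $-c$ and turns horizontal edges into diagonals. Hence $G$
corresponds to the operator $-cD-\adj D=-\Gamma$.

\end{document}
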